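\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reformulation}{Reformulation of Theorem \ref{thm:poincare}(1)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\title{Zeros of period polynomials of arbitrary real cusp forms}
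\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11 and 11F67}
\keywords{Period polynomials; zeros of polynomials; period relations; Poincar\'e series; sign changes}

\begin{document}

\begin{abstract}
The Riemann Hypothesis for period polynomials holds for Hecke eigenforms, but fails for general cusp forms. We determine exactly how badly it can fail in level one. For every non-zero cusp form with real coefficients, more than two thirds of the zeros of the period polynomial lie on the unit circle, as do asymptotically at least one third of the zeros of the even and odd period polynomials. Our bounds are attained in every weight. In each level $N\ge2$, by contrast, the even and odd period polynomials can have boundedly many zeros on the circle of symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum_{n\ge1}a_f(n)q^n\in S_k(\Gamma_0(N))$ be a cusp form of even weight $k\ge4$, and put $w:=k-2$ and $m:=w/2$. The period polynomial of $f$ is
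\begin{align*}
r_f(X):=\int_0^{i\infty}f(\tau)(\tau-X)^w\,d\tau=-\frac{w!}{(2\pi i)^{k-1}}\sum_{n=0}^{w}\frac{(2\pi iX)^n}{n!}L(f,k-n-1).
\end{align*}
The even and odd period polynomials are defined by $r_f=ir_f^++r_f^-$, with $r_f^+$ even and $r_f^-$ odd. We call $f$ \emph{real} if all $a_f(n)$ are real, in which case $r_f^\pm$ have real coefficients. If $f$ is an eigenfunction of the Fricke involution with sign $\epsilon$ (automatic for $N=1$, with $\epsilon=1$), then each of the three polynomials satisfies
\begin{align}\label{eq:FE}
P(X)=-\epsilon\,(\sqrt NX)^wP\Big(\frac{-1}{NX}\Big).
\end{align}

For newforms, nearly all of the zeros lie on the circle of symmetry $|X|=1/\sqrt N$. This ``Riemann Hypothesis for period polynomials'' was discovered by Conrey-Farmer-Imamoglu \cite{CFI} for $r_f^-$ in level one. El-Guindy-Raji \cite{ER} and Jin-Ma-Ono-Soundararajan \cite{JMOS} proved that all zeros of $r_f$ lie on the circle. Ko-Mackenzie-Ross-Xue \cite{KMRX} proved that at most eight zeros of $r_f^+$ lie off it when $k\ge12$, and at most five zeros of $r_f^-$ when $k\ge2\log_2N$.

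It was pointed out in \cite{CFI} that the phenomenon does not extend to arbitrary cusp forms. So how much of it is due to the Hecke operators, and how much to modularity alone? We give an exact answer for all three polynomials in level one, and we find the optimal proportion of zeros for $r_f^\pm$ in every level.

We regard a non-zero polynomial $P$ of degree at most $w$ as having $w$ zeros on the Riemann sphere, counted with multiplicity, of which $w-\deg P$ lie at $\infty$. Let $\ex(P)$ be the number of these zeros off the circle of symmetry. We abbreviate $S_k:=S_k(\mathrm{SL}_2(\Z))$ and $d:=\dim S_k$.

\begin{theorem}\label{thm:main}
Every non-zero real cusp form $f\in S_k$ satisfies
\begin{align*}
\ex(r_f)\le 4d-4,\qquad \ex(r_f^+)\le 8d,\qquad \ex(r_f^-)\le 8d-2.
\end{align*}
In particular, more than $2w/3$ zeros of $r_f$, and at least $(w-4)/3$ zeros of each of $r_f^\pm$, lie on the unit circle. In every weight with $d\ge1$, each of the three displayed bounds is attained by some real cusp form.
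\end{theorem}

The second sentence follows from the first because $12d\le k$. As $d=k/12+O(1)$, the proportions $2/3$ and $1/3$ are optimal.

Theorem \ref{thm:main} is a special case of a finer result, whose bounds do not involve the weight. For $1\le n\le d$, let $\mathcal U_n\subset S_k$ be the real span of the Poincar\'e series of indices $1,\dots,n$. Equivalently, $\mathcal U_n$ consists of the real cusp forms that are Petersson orthogonal to all cusp forms $g=O(q^{n+1})$. It has dimension $n$, and $\mathcal U_d$ is the space of all real cusp forms. Let
\begin{align*}
\E_f(z):=\int_z^{i\infty}f(\tau)(\tau-z)^w\,d\tau=-\frac{w!}{(2\pi i)^{k-1}}\sum_{n\ge1}\frac{a_f(n)}{n^{k-1}}q^n
\end{align*}
be the Eichler integral of $f$, and let $\F:=\{z:\im z>0,\ |z|>1,\ -\frac12\le\re z<\frac12\}$. For $f\neq0$ define
\begin{align*}
\nu(f):=\ord_\infty f+\sum_{z\in\F}\ord_z\E_f\ \ge1.
\end{align*}

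\begin{theorem}\label{thm:poincare}
Let $1\le n\le d$.
\begin{enumerate}
\item Every non-zero $f\in\mathcal U_n$ satisfies
\begin{align*}
\ex(r_f)\le 4n-4\nu(f),\qquad \ex(r_f^+)\le 8n,\qquad \ex(r_f^-)\le 8n-2.
\end{align*}
\item Every $n$-dimensional real vector space of real cusp forms in $S_k$ contains non-zero forms $f_1,f_2,f_3$ with
\begin{align*}
\ex(r_{f_1})\ge 4n-4,\qquad \ex(r_{f_2}^+)\ge 8n,\qquad \ex(r_{f_3}^-)\ge 8n-2.
\end{align*}
\end{enumerate}
\end{theorem}

Thus, among all spaces of its dimension, $\mathcal U_n$ minimizes the largest number of exceptional zeros. The theorem also gives the full Riemann Hypothesis for many forms that are far from being eigenforms.

\begin{corollary}\label{cor:RH}
Every non-zero $f\in\mathcal U_n$ has $\nu(f)\le n$, and if $\nu(f)=n$, then all zeros of $r_f$ lie on the unit circle. In particular, all zeros of $r_f$ lie on the unit circle when $f$ is
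\begin{enumerate}
\item any positive power of the discriminant $\Delta$;
\item any member of the orthogonal basis of $S_k$ obtained from the first $d$ Poincar\'e series by the Gram-Schmidt process.
\end{enumerate}
\end{corollary}

Our last theorem shows that, for the even and odd period polynomials, level one is the only level in which modularity forces a positive proportion of the zeros onto the circle.

\begin{theorem}\label{thm:level}
Let $N\ge2$ and $\epsilon\in\{\pm1\}$.
\begin{enumerate}
\item For every even $k\ge52$, there is a real $f\in S_k(\Gamma_0(N))$ of Fricke sign $\epsilon$ such that $r_f^+$ is non-zero and has at most $146$ zeros on the circle $|X|=1/\sqrt N$. The same statement holds for $r_f^-$.
\item Let $N\le4$, and let $f\in S_k(\Gamma_0(N))$ be non-zero, real and of Fricke sign $\epsilon$. Then $r_f$ has at least $\lfloor\kappa_Nw\rfloor+2$ zeros on this circle, where $\kappa_2=\frac14$, $\kappa_3=\frac13$ and $\kappa_4=\frac12$. The constant $\kappa_4$ cannot be increased.
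\end{enumerate}
\end{theorem}

Three remarks place these results in context.

\begin{remark}
The closest earlier work is that of Craig-Raji \cite{CR}, who gave a sufficient condition on $f\in S_k$ for all zeros of $r_f$ to lie on the unit circle. It covers, for example, non-negative combinations of normalized eigenforms of weight $k\ge120$. It is also remarked in \cite{CFI} that the method of that paper applies to the odd period polynomials of certain kernel functions. For extensions in other directions, see \cite{LPS,DR,Jin}. We compare our results with \cite{CFI,CR,ER,KMRX}.
\begin{enumerate}
\item Those papers approximate half of the period polynomial by an exponential, a sine or a cosine. This requires one term to dominate the Dirichlet series of $f$. Theorem \ref{thm:main} has no hypothesis on the size of the coefficients. We know of no earlier result giving a positive proportion of zeros on the circle for all real cusp forms.
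\item The criterion of \cite{CR} requires $\ord_\infty f=O(\log k)$. The basis in Corollary \ref{cor:RH} has members of every possible order $1,\dots,d$.
\item For $n=1$, the bounds in Theorem \ref{thm:poincare} are $0$, $8$ and $6$. These are the bounds proved for level one eigenforms in \cite{ER}, \cite{KMRX} and \cite{CFI}, once the zero of $r_f^-$ at $\infty$ is included. So the pattern found for eigenforms holds for the first Poincar\'e series as a consequence of exact identities. (When $d\ge2$, eigenforms do not lie in $\mathcal U_1$, and we do not reprove those theorems.)
\item Our proofs use neither Deligne's bound nor any machine computation, and small weights need no separate treatment.
\end{enumerate}
\end{remark}

\begin{remark}
Several of our tools have precedents.
\begin{enumerate}
\item Counting zeros by following an argument along the circle is the method of \cite{JMOS,KMRX}. The period relations were used in \cite{CFI} to produce the zeros $\pm1,\pm2,\pm\frac12$ of $r_f^-$. The new point is that these relations control a positive proportion of all the zeros (Proposition \ref{prop:valence}).
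\item Deducing sign changes from orthogonality is classical. Orthogonality in the variable $j$ on the unit arc occurs for Atkin's polynomials \cite{KanZ}, and Wang \cite{Wang} recently used Chebyshev systems to bound the number of real zeros of modular $L$-functions. Our use of Stokes' theorem is the one behind Haberland's formula (see \cite{KZ}).
\item Theorem \ref{thm:poincare}(1) is analogous to Rankin's theorem \cite{Rankin} on the zeros of the Poincar\'e series themselves.
\end{enumerate}
\end{remark}

\begin{remark}
Two questions are left open.
\begin{enumerate}
\item We do not determine the optimal proportion for the full period polynomial when $N\ne1,4$.
\item Corollary \ref{cor:RH} gives only a sufficient condition. It would be interesting to describe all real $f\in S_k$ with $\ex(r_f)=0$.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section \ref{sec:trivial} records the symmetries of level one period polynomials. In Section \ref{sec:valence} we prove a valence inequality, which reduces our upper bounds to finding zeros on two short arcs. Section \ref{sec:orth} supplies the orthogonality relations that produce these zeros. Sections \ref{sec:upper} and \ref{sec:lower} prove the two parts of Theorem \ref{thm:poincare}, and with them Theorem \ref{thm:main} and Corollary \ref{cor:RH}. Section \ref{sec:level} proves Theorem \ref{thm:level}. Until then the level is $1$.

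\section{Symmetries and trivial zeros}\label{sec:trivial}

Call a non-zero polynomial $P$ of degree at most $w$ \emph{admissible} if
\begin{gather}
P(X)+X^wP\Big(\frac{-1}X\Big)=0,\label{eq:two}\\
P(X)+X^wP\Big(1-\frac1X\Big)+(X-1)^wP\Big(\frac1{1-X}\Big)=0,\label{eq:three}\\
P(-\overline X)=-\overline{P(X)}.\label{eq:real}
\end{gather}
By Eichler-Shimura theory \cite[Section 1.1]{KZ}, the maps $f\mapsto r_f^+$ and $f\mapsto r_f^-$ are injective on $S_k$, and their values satisfy \eqref{eq:two} and \eqref{eq:three}. So for non-zero real $f$, the polynomials $ir_f^+(X)$, $r_f^-(X)$, $r_f(X)$ and $r_f(-X)$ are all admissible.

\begin{lemma}\label{lem:symm}
Let $P$ be admissible.
\begin{enumerate}
\item The zeros of $P$, with their multiplicities, are stable under $X\mapsto-1/X$ and $X\mapsto-\overline X$. The function $X^{-m}P(X)$ is real on the unit circle.
\item If $m$ is even, then $P(\pm i)=0$.
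\item We have $P(1)=0$, and for real $x>0$,
\begin{align}\label{eq:lewis}
P(x+1)-P(x)=-x^w\,\overline{P(1+1/x)}.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetries come from \eqref{eq:two} and \eqref{eq:real}. On the unit circle $-1/X=-\overline X$, so $P(X)=X^w\overline{P(X)}$. This proves (1), and (2) is \eqref{eq:two} at $X=\pm i$.

By \eqref{eq:two}, the last term of \eqref{eq:three} equals $-P(X-1)$. Taking $X=1$ gives $P(1)=0$. At $X=x+1$, the middle term of \eqref{eq:three} equals $-x^wP(-1-1/x)=x^w\overline{P(1+1/x)}$, which gives \eqref{eq:lewis}.
\end{proof}

Put $\delta:=1$ if $m$ is even and $\delta:=0$ otherwise. The dimension formula for $S_k$ can be written as $d=\lfloor (m-1)/2\rfloor-\lfloor m/3\rfloor$, or equivalently
\begin{align}\label{eq:dim}
4d+2\delta=w-2\big(2\lfloor m/3\rfloor+1\big).
\end{align}

\section{A valence inequality}\label{sec:valence}

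After a change of variable, the relation \eqref{eq:three} says that every third coefficient of a real polynomial vanishes. We first show that each missing coefficient forces a zero in a fixed sector. Let $\omega:=e^{2\pi i/3}$.

\begin{lemma}\label{lem:sector}
Let $p(u)=\sum_{n=a}^bc_nu^n$ be a real polynomial with $c_ac_b\ne0$, and suppose that $c_n=0$ whenever $n\equiv m\pmod 3$. Let $g$ be the number of integers $n\equiv m\pmod3$ with $a<n<b$. Then $p$ has at least $g$ zeros in the sector $\{u\ne0: 0\le\arg u<2\pi/3\}$.
\end{lemma}

\begin{proof}
Write $p(u)=c_au^a\prod_\alpha(1-u/\alpha)$, with $\alpha$ running over the $b-a$ non-zero roots. Let $n_0$, $n_1$, $n_2$ be the numbers of $\alpha$ with $\arg\alpha=0$, with $0<\arg\alpha<2\pi/3$, and with $\arg\alpha=2\pi/3$, respectively. For $x\ge0$ define
\begin{align*}
\psi(x):=\frac{2\pi}3(a-m)+\sum_{\arg\alpha\ne2\pi/3}\Arg\Big(1-\frac{\omega x}\alpha\Big),
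\end{align*}
where $\Arg$ takes values in $(-\pi,\pi)$. Then $\omega^{-m}p(\omega x)=R(x)e^{i\psi(x)}$, where $R$ and $\psi$ are real analytic and $R$ has $n_2$ positive zeros. Since $\re\omega^{n-m}=-\frac12$ whenever $c_n\ne0$, taking real parts gives
\begin{align*}
-\tfrac12p(x)=R(x)\cos\psi(x).
\end{align*}
Comparing positive zeros, we obtain
\begin{align}\label{eq:n0}
n_0\ge n_2+\#\{x>0:\cos\psi(x)=0\}.
\end{align}

Next we compute $\psi(\infty)$. If $\arg\alpha=\vartheta\in(-\pi,\pi]$, then $\Arg(1-\omega x/\alpha)$ tends to $-\pi/3-\vartheta$ when $\vartheta<2\pi/3$, and to $5\pi/3-\vartheta$ when $\vartheta>2\pi/3$. Grouping conjugate roots gives the following contributions to the limit.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
roots & positive & pair, $0<|\vartheta|<\frac{2\pi}3$ & pair, $|\vartheta|=\frac{2\pi}3$ & pair, $\frac{2\pi}3<|\vartheta|<\pi$ & negative\\
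\hline
limit & $\frac{2\pi}3-\pi$ & $\frac{4\pi}3-2\pi$ & $\frac{4\pi}3-\pi$ & $\frac{4\pi}3$ & $\frac{2\pi}3$\\
\hline
\end{tabular}
\end{center}
Therefore
\begin{align*}
\psi(0)=\frac{2\pi}3(a-m),\qquad \psi(\infty)=\frac{2\pi}3(b-m)-\pi(n_0+2n_1+n_2).
\end{align*}
Neither value lies in $\frac\pi2+\pi\Z$. For $3\nmid t$ we have $\lfloor\frac{2t}3+\frac12\rfloor=2\lfloor\frac t3\rfloor+1$, and also $g=\lfloor\frac{b-m}3\rfloor-\lfloor\frac{a-m}3\rfloor$. By the intermediate value theorem, the number of positive zeros of $\cos\psi$ is thus at least
\begin{align*}
\Big\lfloor\frac{\psi(\infty)}\pi+\frac12\Big\rfloor-\Big\lfloor\frac{\psi(0)}\pi+\frac12\Big\rfloor=2g-(n_0+2n_1+n_2).
\end{align*}
Substituting into \eqref{eq:n0} gives $n_0+n_1\ge g$.
\end{proof}

Let $\zeta:=e^{i\pi/3}$, and let
\begin{align*}
\mathcal D:=\big(\{X:|X|\ge1,\ |\re X|\le\tfrac12\}\cup\{\infty\}\big)\setminus\{\pm\zeta,\pm\overline\zeta\}.
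\end{align*}
This is the closed fundamental domain together with its mirror image in the real axis, with the four corners removed. Let $Z(P)$ be the number of zeros of $P$ in $\mathcal D$.

\begin{proposition}\label{prop:valence}
Every admissible polynomial $P$ satisfies
\begin{align*}
\ex(P)+2Z(P)\le 8d+4\delta.
\end{align*}
\end{proposition}

\begin{proof}
Let $\mathbf P(A,B):=B^wP(A/B)$ be the associated binary form, so that \eqref{eq:three} reads
\begin{align}\label{eq:hom}
\mathbf P(A,B)+\mathbf P(A-B,A)+\mathbf P(-B,A-B)=0.
\end{align}
With $\eta:=e^{i\pi/6}$, put
\begin{align*}
A(u):=\eta u+\overline\eta,\qquad B(u):=\overline\eta u+\eta,\qquad p(u):=\mathbf P(A(u),B(u)).
\end{align*}
For real $u$ we have $B=\overline A$. Then $X=A/B$ lies on the unit circle and $p(u)=|A|^wX^{-m}P(X)$. By Lemma \ref{lem:symm}(1), $p$ has real coefficients.

A direct calculation gives $A(\omega u)=\zeta\,(A(u)-B(u))$ and $B(\omega u)=\zeta A(u)$. As $\zeta^w=\omega^m$, the relation \eqref{eq:hom} becomes
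\begin{align*}
p(u)+\omega^{-m}p(\omega u)+\omega^{-2m}p(\omega^2u)=0.
\end{align*}
So the coefficient of $u^n$ in $p$ vanishes for $n\equiv m\pmod3$, and Lemma \ref{lem:sector} applies. We keep its notation $a,b,g$.

The M\"obius map $u\mapsto A(u)/B(u)$ sends $0,\infty,1,\omega$ to $\overline\zeta,\zeta,1,0$, and it sends the upper half-plane to the unit disc. Hence $P$ vanishes to order $a$ at $\overline\zeta$ and to order $w-b$ at $\zeta$, and the sector of Lemma \ref{lem:sector} is mapped onto $\{|X|\le1,\ |X-1|<1\}$. So the number of zeros of $P$ in the lens
\begin{align*}
\Lambda:=\{X:|X|\le1,\ |X-1|<1\}\cup\{\zeta,\overline\zeta\}
\end{align*}
is at least
\begin{align*}
a+g+(w-b)\ge\#\{0\le n\le w: n\equiv m\ (\mathrm{mod}\ 3)\}=2\lfloor m/3\rfloor+1.
\end{align*}

The closed unit disc is the disjoint union of $\Lambda$, the image of $\Lambda$ under $X\mapsto-\overline X$, and the image of $\mathcal D$ under $X\mapsto-1/X$. Outside the closed disc there are exactly $\ex(P)/2$ zeros. By Lemma \ref{lem:symm}(1), we conclude that
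\begin{align*}
w\ge\tfrac12\ex(P)+Z(P)+2\big(2\lfloor m/3\rfloor+1\big).
\end{align*}
The result now follows from \eqref{eq:dim}.
\end{proof}

Since $Z(P)\ge2\delta$, this already shows that $\ex(P)\le8d$ for every admissible $P$. Each further zero in $\mathcal D$ lowers the bound by two.

Let $\mathcal C$ be the open arc $\{e^{i\theta}:\pi/3<\theta<2\pi/3\}$, oriented from left to right, and let $\mathcal C^*:=\mathcal C\setminus\{i\}$. The set $\mathcal D$ contains $\mathcal C^*$, $-\mathcal C^*$, the $2\delta$ zeros given by Lemma \ref{lem:symm}(2), and the zero of $r_f^-$ at $\infty$. So Proposition \ref{prop:valence} reduces Theorem \ref{thm:poincare}(1) to the following statement.

\begin{reformulation}
Let $0\ne f\in\mathcal U_n$. Then $r_f$ has at least $2(d+\nu(f))$ zeros on $\mathcal C^*$ and at least $2(d-n)$ zeros on $-\mathcal C^*$. Each of $r_f^\pm$ has at least $2(d-n)$ zeros on each of $\mathcal C^*$ and $-\mathcal C^*$.
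\end{reformulation}

\section{Orthogonality relations}\label{sec:orth}

\subsection{Integrals over the arc}

Write $\langle g,f\rangle:=\iint_\F g\overline f\,y^{k-2}\,dx\,dy$ for the Petersson product.

\begin{lemma}\label{lem:orth}
Let $f\in S_k$ be real.
\begin{enumerate}
\item Let $g$ be a meromorphic modular form of weight $k$ with no pole on the closure of $\mathcal C$. If $\E_fg$ is holomorphic on the closure of $\F$ and is $O(q)$ at $\infty$, then $\int_{\mathcal C}r_f(z)g(z)\,dz=0$.
\item If $g\in S_k$, then $\int_{\mathcal C}r_f(-z)g(z)\,dz=2(2i)^{k-1}\langle g,f\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(z,X):=\int_z^{i\infty}f(\tau)(\tau-X)^w\,d\tau$. The substitutions $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ show that
\begin{align*}
\Phi(z+1,X+1)=\Phi(z,X),\qquad \Phi(z,X)-X^w\Phi(-1/z,-1/X)=r_f(X).
\end{align*}
Hence $\E_f(z)=\Phi(z,z)$ and $H(z):=\Phi(-\overline z,-z)$ have period $1$, and
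\begin{align}\label{eq:cocycle}
\E_f(z)-z^w\E_f(-1/z)=r_f(z),\qquad H(z)-z^wH(-1/z)=r_f(-z).
\end{align}

Let $K$ denote $\E_f$ in part (1) and $H$ in part (2). The map $z\mapsto-1/z$ reverses $\mathcal C$, so
\begin{align*}
\int_{\mathcal C}z^wK(-1/z)g(z)\,dz=\int_{\mathcal C}K(-1/z)g(-1/z)\,d(-1/z)=-\int_{\mathcal C}Kg\,dz.
\end{align*}
The function $Kg$ is smooth on the closure of $\F$, has period $1$, and decays exponentially at $\infty$. By Stokes' theorem,
\begin{align*}
\int_{\mathcal C}\big(K(z)-z^wK(-1/z)\big)g(z)\,dz=2\int_{\partial\F}Kg\,dz=4i\iint_\F\frac{\partial(Kg)}{\partial\overline z}\,dx\,dy.
\end{align*}
In part (1) the last integrand is zero. In part (2) we have $\partial H/\partial\overline z=f(-\overline z)(z-\overline z)^w=\overline{f(z)}(2iy)^w$, which gives the stated formula.
\end{proof}

\subsection{Sign changes}

Put $g_0:=\Delta^dE_{k-12d}$, where $E_\ell$ is the normalized Eisenstein series and $E_0=1$. Since $k-12d\in\{0,4,6,8,10,14\}$, the form $g_0=q^d+\cdots$ has no zero on $\mathcal C^*$. We use two standard properties of the modular invariant $j$. First, $j(e^{i\theta})$ increases strictly from $0$ to $1728$ on $[\pi/3,\pi/2]$. Second, $j$ maps $\F$ bijectively onto $\C\setminus[0,1728]$, with non-vanishing derivative.

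\begin{lemma}\label{lem:signs}
Let $P$ be admissible, let $\Pi$ be a real polynomial with no zero in $[0,1728]$, and let $s\ge0$ be an integer. Suppose that
\begin{align*}
\int_{\mathcal C}P(z)g_0(z)\frac{Q(j(z))}{\Pi(j(z))}\,dz=0
\end{align*}
for all real polynomials $Q$ of degree less than $s$. Then $P$ has at least $2s$ distinct zeros on $\mathcal C^*$.
\end{lemma}

\begin{proof}
For $z=e^{i\theta}$, let $h(\theta):=zP(z)g_0(z)/\Pi(j(z))$. This is real, because $z^{-m}P(z)$, $z^{m+1}g_0(z)$ and $j(z)$ are real. By \eqref{eq:two} and modularity, both $h$ and $j$ are invariant under $z\mapsto-1/z$, that is, under $\theta\mapsto\pi-\theta$. So the hypothesis says that
\begin{align*}
\int_{\pi/3}^{\pi/2}h(\theta)\,Q(j(e^{i\theta}))\,d\theta=0\qquad(\deg Q<s).
\end{align*}
Let $\theta_1,\dots,\theta_t$ be the points of $(\pi/3,\pi/2)$ at which $h$ changes sign. For $Q(Y)=\prod_\ell(Y-j(e^{i\theta_\ell}))$, the integrand does not change sign and is not identically zero. Hence $t\ge s$. The $2t$ points $e^{i\theta_\ell}$ and $e^{i(\pi-\theta_\ell)}$ are zeros of $P$.
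\end{proof}

\section{Proof of Theorem \ref{thm:poincare}(1)}\label{sec:upper}

We verify the reformulation given at the end of Section \ref{sec:valence}.

\begin{proof}
Let $0\ne f\in\mathcal U_n$.

\textbf{Case 1: $r_f$ on $\mathcal C^*$.}\\
Let $z_1,\dots,z_t$ be the zeros of $\E_f$ in $\F$, repeated according to multiplicity, and put $\Pi(Y):=\prod_\ell(Y-j(z_\ell))$. This polynomial has no zero in $[0,1728]$. It is real, since $\E_f(-\overline z)=-\overline{\E_f(z)}$ and $j(-\overline z)=\overline{j(z)}$.

For $g=g_0Q(j)/\Pi(j)$, the product $\E_fg$ is holomorphic on the closure of $\F$. Its order at $\infty$ is
\begin{align*}
\ord_\infty f+d+t-\deg Q=d+\nu(f)-\deg Q.
\end{align*}
So Lemma \ref{lem:orth}(1) applies whenever $\deg Q<d+\nu(f)$. By Lemma \ref{lem:signs}, $r_f$ has at least $2(d+\nu(f))$ zeros on $\mathcal C^*$.

\textbf{Case 2: $r_f$ on $-\mathcal C^*$.}\\
If $\deg Q<d-n$, then $g=g_0Q(j)$ is a cusp form with $g=O(q^{n+1})$, and so $\langle g,f\rangle=0$. By Lemma \ref{lem:orth}(2) and Lemma \ref{lem:signs} with $\Pi=1$, the polynomial $r_f(-X)$ has at least $2(d-n)$ zeros on $\mathcal C^*$.

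\textbf{Case 3: $r_f^\pm$.}\\
Both parts of Lemma \ref{lem:orth} apply to the forms $g$ of Case 2. As $r_f^\pm(z)$ are linear combinations of $r_f(z)$ and $r_f(-z)$, we get $\int_{\mathcal C}r_f^\pm g\,dz=0$. Lemma \ref{lem:signs}, applied to $ir_f^+$ and to $r_f^-$, gives $2(d-n)$ zeros on $\mathcal C^*$. By parity there are equally many on $-\mathcal C^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RH}]
The first assertion follows from $0\le\ex(r_f)\le4n-4\nu(f)$. In weight $12d$, the form $\Delta^d$ lies in $\mathcal U_d$ and has $\nu(\Delta^d)\ge d$. The $n$th member of the Gram-Schmidt basis lies in $\mathcal U_n$ and is orthogonal to the first $n-1$ Poincar\'e series. It is therefore $O(q^n)$, and has $\nu\ge n$.
\end{proof}

\section{Proof of Theorems \ref{thm:poincare}(2) and \ref{thm:main}}\label{sec:lower}

We now construct forms whose period polynomials have many real zeros. Two observations about an admissible polynomial $P$ will be used throughout. First, a zero $x>1$ gives four zeros $\pm x^{\pm1}$ off the unit circle. Second, by \eqref{eq:lewis}, if two of the three values $P(x)$, $P(x+1)$, $P(1+1/x)$ vanish, then so does the third. For the even period polynomial of a real form, \eqref{eq:lewis} reads
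\begin{align}\label{eq:lewis-even}
r_f^+(x+1)-r_f^+(x)=x^w\,r_f^+(1+1/x).
\end{align}

\begin{lemma}\label{lem:two-changes}
If $f\in S_k$ is real and non-zero, then $r_f^+$ changes sign at least twice on $(1,\infty)$.
\end{lemma}

\begin{proof}
By Hecke's bound $a_f(n)=O(n^{k/2})$, the function $\E_f$ extends continuously to $\R$. There $C(x):=\im\E_f(x)$ is a non-zero multiple of $\sum a_f(n)n^{1-k}\cos 2\pi nx$. It is even, has period $1$ and mean zero, and is not identically zero. So it attains a positive global maximum at some $x_1\in[0,\frac12]$, and a negative global minimum at some $x_2\in[0,\frac12]$.

By \eqref{eq:cocycle}, we have $r_f^+(x)=C(x)-x^wC(1/x)$ for real $x\ne0$, and $r_f^+(0)=C(0)$. Hence $r_f^+(x_1)\ge(1-x_1^w)C(x_1)>0$, and similarly $r_f^+(x_2)<0$. Thus $r_f^+$ changes sign on $(0,1)$, and by \eqref{eq:two} it does so on $(1,\infty)$ too.

For large $x$, the left side of \eqref{eq:lewis-even} has the same sign as $r_f^+(x)$. So $r_f^+$ has the same sign just to the right of $1$ as near $+\infty$, and its number of sign changes on $(1,\infty)$ is even.
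\end{proof}

In particular, the eight exceptional zeros allowed by \cite[Theorem 1.1]{KMRX} for a level one eigenform are always present, and they are real.

\begin{proof}[Proof of Theorem \ref{thm:poincare}(2)]
Let $\mathcal U$ be the given space. Any $n-1$ real linear conditions are satisfied by some non-zero $f\in\mathcal U$. Note that \eqref{eq:lewis} at $x=1$ shows that $P(2)\in i\R$ for every admissible $P$.

\textbf{Case 1: $r_f$, with $n=2t$.}\\
Require $r_f(2)=r_f(3)=\dots=r_f(t+1)=0$. Since $r_f(2)\in i\R$, this amounts to $2t-1$ real conditions. Then $r_f$ also vanishes at $1+1/x$ for $x=2,\dots,t$. So it has $n-1$ distinct zeros in $(1,\infty)$, and $\ex(r_f)\ge4n-4$.

\textbf{Case 2: $r_f$, with $n=2t+1$.}\\
We may assume $t\ge1$. Let $\varphi:=(1+\sqrt5)/2$, and require $r_f$ to vanish at $\varphi$ and at $\varphi+\ell$ for $2\le\ell\le t$. These are $2t$ real conditions. Since $1+1/\varphi=\varphi$, we also get $r_f(\varphi+1)=0$. It follows that $r_f$ vanishes at $1+1/(\varphi+\ell)$ for $1\le\ell\le t-1$. Again there are $n-1$ distinct zeros in $(1,\infty)$.

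\textbf{Case 3: $r_f^-$.}\\
The value $r_f^-(2)$ lies in both $\R$ and $i\R$, so it is zero. Require $r_f^-(3)=\dots=r_f^-(n+1)=0$. Then $r_f^-$ also vanishes at $1+1/x$ for $x=2,\dots,n$, so it has $2n-1$ distinct zeros in $(1,\infty)$. Including $0$ and $\infty$, we get $\ex(r_f^-)\ge8n-2$.

\textbf{Case 4: $r_f^+$.}\\
For $n=1$ use Lemma \ref{lem:two-changes}. Let $n\ge2$. For each integer $L\ge2$, choose $f_L\in\mathcal U$ of norm $1$ such that $P_L:=r_{f_L}^+$ vanishes at $L,L+1,\dots,L+n-2$. Along a subsequence, $f_L$ converges to some $f\ne0$. Put $P:=r_f^+$. By Lemma \ref{lem:two-changes}, there is an integer $x_0\ge2$ such that
\begin{enumerate}
\item[(a)] $P$ changes sign at least twice on $(1+1/x_0,x_0)$, and
\item[(b)] $P(x_0)$ and $P(x_0+1)-P(x_0)$ are non-zero and have the same sign.
\end{enumerate}
Both conditions are open, so they hold for $P_L$ for some $L>x_0$.

Let $D(x):=P_L(x+1)-P_L(x)$. Since $D(x_0)+\dots+D(L-1)=-P_L(x_0)$, condition (b) shows that $D$ has a zero in $(x_0,L)$. Also $D(L+\ell)=0$ for $0\le\ell\le n-3$. So $D$ has $n-1$ distinct zeros greater than $x_0$, and by \eqref{eq:lewis-even}, $P_L$ has $n-1$ zeros in $(1,1+1/x_0)$. It has two more zeros in $(1+1/x_0,x_0)$ and $n-1$ more in $(x_0,\infty)$. This makes $2n$ zeros in $(1,\infty)$, so $\ex(P_L)\ge8n$.
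\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n=d$ in both parts of Theorem \ref{thm:poincare}, and use $\nu(f)\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

Fix $N\ge2$ and $\epsilon$, and let $S^\epsilon\subset S_k(\Gamma_0(N))$ be the space of forms with Fricke sign $\epsilon$. It is stable under the map $f\mapsto f^*$ that conjugates Fourier coefficients. Put
\begin{align*}
T:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad W:=\begin{pmatrix}0&-1/\sqrt N\\ \sqrt N&0\end{pmatrix},\qquad \gamma:=TW.
\end{align*}
Note that $\gamma$ has trace $\sqrt N$. Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be generated by $\Gamma_0(N)$ and $W$, and let $\chi$ be the character of $\Gamma$ that is trivial on $\Gamma_0(N)$ and has $\chi(W)=\epsilon$. The group $\Gamma$ acts on the right on the space $V$ of complex polynomials of degree at most $w$, by
\begin{align*}
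(P|M)(X):=\chi(M)(cX+c')^wP(MX),
\end{align*}
where $(c,c')$ is the bottom row of $M$. Thus \eqref{eq:FE} says that $P|(1+W)=0$.

For $f\in S^\epsilon$, the map $c_f:M\mapsto\E_f-\E_f|M$ is a cocycle with values in $V$, with $c_f(T)=0$ and $c_f(W)=r_f$. The Eichler-Shimura theorem \cite[Theorem 8.4]{Shimura} states that $(f,g)\mapsto c_f+\overline{c_g}$ is a bijection from $S^\epsilon\oplus S^\epsilon$ onto the parabolic cohomology group $H^1_{\mathrm{par}}(\Gamma,V)$. Here the bar conjugates the coefficients of a polynomial.

\subsection{Even and odd period polynomials}

Let $\mathcal B:=\{P\in V|(1-\gamma):P|(1+W)=0\}$.

\begin{lemma}\label{lem:extend}
There is a subspace $\mathcal B_0\subset\mathcal B$ of complex codimension at most one, all of whose elements have the form $r_f^++r_g^-$ with $f,g\in S^\epsilon$.
\end{lemma}

\begin{proof}
A non-zero lower left entry of an element of $\Gamma$ has absolute value at least $\sqrt N$, with equality only for the elements $T^aWT^b$. So the ray $\{iy:y\ge1/\sqrt N\}$ embeds in the quotient of the upper half-plane by $\Gamma$. Its image joins an elliptic point of order two to the cusp $\infty$, and meets no other elliptic point.

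A thin neighborhood of this image has orbifold fundamental group $\langle T\rangle*\langle W\rangle$, and its boundary loop represents $\gamma$. By van Kampen's theorem, $\Gamma$ is the pushout, along this loop, of $\langle T\rangle*\langle W\rangle$ and the orbifold fundamental group $\Gamma'$ of the complement.

Let $P=v|(1-\gamma)\in\mathcal B$. Since $P|(1+W)=0$, there is a cocycle on $\langle T\rangle*\langle W\rangle$ with $T\mapsto0$ and $W\mapsto P$. Its value at $\gamma$ is $P$, which agrees with the value of the coboundary $M\mapsto v|(1-M)$ on $\Gamma'$. So the two combine to a cocycle on $\Gamma$. This cocycle is parabolic, because the stabilizer of each cusp not equivalent to $\infty$ is conjugate into the image of $\Gamma'$.

The cocycle therefore equals $c_{f_1}+\overline{c_{f_2}}$ plus the coboundary of some $v_0\in V$. Evaluating at $T$ shows that $v_0$ is constant. Evaluating at $W$ gives
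\begin{align*}
P=r^+_{i(f_1-f_2^*)}+r^-_{f_1+f_2^*}+v_0\big(1-\epsilon(\sqrt NX)^w\big).
\end{align*}
The last term lies in a fixed one-dimensional space, and the lemma follows.
\end{proof}

To count zeros on the circle we use the variable $x$, where
\begin{align*}
X=\frac{1+ix}{\sqrt N(1-ix)},\qquad \widetilde P(x):=(1-ix)^wP(X).
\end{align*}
The circle of symmetry corresponds to $x\in\R\cup\{\infty\}$. We transport the action of $\Gamma$ to polynomials in $x$. Then $W$ corresponds to $x\mapsto1/x$, and
\begin{align}\label{eq:W}
x^n|W=\sigma x^{w-n},\qquad\sigma:=(-1)^m\epsilon.
\end{align}

\begin{lemma}\label{lem:construct}
If $k\ge52$, then there is $P\in\mathcal B_0$ with $\widetilde P(x)=\sum_{n=0}^wb_nK(n)x^n$, where all $b_n>0$ and $K$ is a non-zero real polynomial of degree at most $24$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $N\ge4$.}\\
Here $\gamma$ is parabolic or hyperbolic. So its fixed space in $V$ has dimension at most one, and $V|(1-\gamma)$ has codimension at most one. Take $b_n=1$. The real polynomials $K$ of degree at most $9$ with $K(w-n)=-\sigma K(n)$ form a space of dimension $5$. By \eqref{eq:W}, each gives a polynomial $P$ with $P|(1+W)=0$. Membership in $\mathcal B_0$ imposes at most four real linear conditions, so some non-zero $K$ works.

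\textbf{Case 2: $N=2,3$.}\\
Here $\gamma$ is elliptic of order $2N$. Its fixed points are $x=\pm\tau$, where $\tau:=\tan\frac\pi{4N}\in(0,1)$. The involution $J:=\gamma^N$ corresponds to $x\mapsto\tau^2/x$, so $x^n|J=\sigma'\tau^{2(n-m)}x^{w-n}$ for a fixed sign $\sigma'$. Hence
\begin{align}\label{eq:WJ}
x^n|(1-WJ)=\big(1-\sigma\sigma'\tau^{2(m-n)}\big)x^n.
\end{align}
The span $V'$ of the monomials $x^n$ with $n\ne m$ is stable under $W$ and $J$, and $1-WJ$ is invertible on $V'$.

The polynomials $s_a:=(x-\tau)^a(x+\tau)^{w-a}$ are linearly independent eigenvectors of $\gamma$. Their eigenvalues run through the $2N$th roots of unity with period $2N$ in $a$. So four of them, with $a\le8N-1\le23$, have eigenvalue $e^{2\pi i/N}$. Let $\mathcal S$ be the intersection of the real span of these four with $V'$. Then $\dim_\R\mathcal S\ge3$, and every $s\in\mathcal S$ satisfies
\begin{align*}
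s|J=s,\qquad s|(1+\gamma+\dots+\gamma^{N-1})=0.
\end{align*}

For $s\in\mathcal S$, define $\widetilde P\in V'$ by $\widetilde P|(1-WJ)=s$. The identity $(1+W)(1-WJ)=(1-WJ)(1-J)$ shows that $\widetilde P|(1+W)=0$. Consequently $\widetilde P|(1+J)=s$, and so $\widetilde P|(1+\gamma+\dots+\gamma^{2N-1})=0$. As $\gamma$ has order $2N$, this means that $P\in V|(1-\gamma)$. Thus $P\in\mathcal B$. Membership in $\mathcal B_0$ imposes at most two real linear conditions, so we can choose $s\ne0$ with $P\in\mathcal B_0$.

It remains to examine the coefficients. Writing $x-\tau=2x-(x+\tau)$, we see that $s$ is a real combination of the polynomials $x^\ell(x+\tau)^{w-\ell}$ with $\ell\le23$. The coefficient of $x^n$ in such a polynomial is
\begin{align*}
\binom wn\tau^{w-n}\,\frac{n(n-1)\cdots(n-\ell+1)}{w(w-1)\cdots(w-\ell+1)}.
\end{align*}
So $s=\sum_n\binom wn\tau^{w-n}K_0(n)x^n$, where $K_0$ is a non-zero real polynomial of degree at most $23$ with $K_0(m)=0$. By \eqref{eq:WJ}, we may take $K=K_0$ if $\sigma\sigma'=-1$, and $K(n)=(m-n)K_0(n)$ if $\sigma\sigma'=1$.
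\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}(1)]
Let $P=r_f^++r_g^-$ be given by Lemma \ref{lem:construct}. By \eqref{eq:FE}, $\widetilde P(-x)$ is the transform of $-\epsilon P(-X)$. So the transforms of $r_f^+$ and $r_g^-$ are the even and odd parts of $\widetilde P$, in some order.

Let $p$ be either part. At least $m\ge25$ exponents of each parity occur in $[0,w]$, and $K$ has at most $24$ zeros. Hence $p\ne0$, and $p$ vanishes to order at most $49$ at each of $0$ and $\infty$. By Descartes' rule of signs, $p$ has at most $24$ positive zeros, and by parity it has at most $24$ negative zeros. So each of $r_f^+$ and $r_g^-$ is non-zero and has at most $146$ zeros on the circle.

Finally, the zeros of $p$ are stable under $x\mapsto-\overline x$, which corresponds to $X\mapsto\overline X$. After rescaling $f$, we may therefore assume that $r_f^+$ has real coefficients. Then the real form $(f+f^*)/2$ has the same even period polynomial as $f$. The same reasoning applies to $g$.
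\end{proof}

\subsection{Full period polynomials}

\begin{proof}[Proof of Theorem \ref{thm:level}(2)]
For $N\le4$, the elements $T$ and $W$ generate $\Gamma$, so $r_f\ne0$ by the Eichler-Shimura theorem. Also $k\ge6$, since there are no cusp forms of smaller even weight in these levels. By Hecke's bound, $G:=i\E_f$ is a power series in $q$ with real coefficients that is continuous on $|q|\le1$.

Let $\theta_N:=\arccos(\sqrt N/2)$, and let $X=e^{i\theta}/\sqrt N$ with $\theta_N\le\theta\le\pi-\theta_N$. Along this arc $\re X$ decreases from $\frac12$ to $-\frac12$, so $q=e^{2\pi iX}$ describes a Jordan curve clockwise around $0$. By the maximum principle, $\im G$ does not vanish identically on the curve. Since it is real analytic on the open arc, $G$ takes only countably many real values on the curve. So there are arbitrarily small real $c$ such that $G-c$ has no zero on the curve. As $G$ vanishes at $q=0$, the function $G-c$ has a zero inside the curve when $c$ is small.

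For such $c$, let $h(\theta):=e^{-im\theta}(G(X)-c)$. By the argument principle, $\arg h$ decreases along the arc by at least
\begin{align*}
m(\pi-2\theta_N)+2\pi=(\kappa_Nw+2)\pi.
\end{align*}
On the arc we have $-1/(NX)=-\overline X$, so the identity $r_f=\E_f-\E_f|W$ gives
\begin{align*}
ir_f(X)-c\big(1-\epsilon(\sqrt NX)^w\big)=e^{im\theta}\big(h(\theta)-\epsilon\overline{h(\theta)}\big).
\end{align*}
The right side vanishes whenever $\arg h$ lies in a certain class modulo $\pi$. So the polynomial on the left has at least $\lfloor\kappa_Nw\rfloor+2$ zeros on the circle. Letting $c\to0$, the same holds for $r_f$, counting multiplicities.

For $N=4$ we have $\dim S_k(\Gamma_0(4))=m-1$, and each Fricke eigenspace has dimension $e=m/2+O(1)$. For real $f$, the polynomial $r_f$ is purely imaginary on the imaginary axis. So some non-zero real $f\in S^\epsilon$ has $r_f$ vanishing at $e-1$ prescribed points of that axis inside the circle. By \eqref{eq:FE}, this form has $\ex(r_f)\ge2e-2=w/2+O(1)$. Hence $\kappa_4$ cannot be increased.
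\end{proof}

\end{document}
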